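# The first critical field of a planar superconductor with arbitrary pinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the first critical field of the pinned Ginzburg–Landau energy up to a bounded error, uniformly over all measurable pinning terms with values in $[b,1]$. The answer is given by a weighted capacity, and the transition takes place at a single value of the field. We also find the optimal power of $1/\varepsilon$ up to which an almost unperturbed Meissner state exists for every pinning term.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected. Let $0<b<1$, and let $a:\Omega\to[b,1]$ be measurable, possibly depending on $\varepsilon$. For an applied field $h\ge0$ consider
$$GL(\psi,A)=\frac12\int_\Omega|\nabla_A\psi|^2+\frac{(a-|\psi|^2)^2}{2\varepsilon^2}+(\operatorname{curl}A-h)^2,\qquad\nabla_A=\nabla-iA,$$
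on $H^1(\Omega,\mathbb C)\times H^1(\Omega,\mathbb R^2)$. Let $\rho$ be the positive solution of $-\varepsilon^2\Delta\rho=\rho(a-\rho^2)$ with Neumann boundary condition. Put
$$\sigma=\rho^2\in[b,1],\qquad u=\psi/\rho,\qquad L=|\log\varepsilon|.$$
A configuration is *vortexless* if $|u|\ge1/2$ in $\Omega$. Let $\xi\in H^1_0(\Omega)$ solve
$$-\operatorname{div}(\sigma^{-1}\nabla\xi)+\xi=1.\tag{1}$$

### Previous results

The best general result is due to Díaz-Vera and Román [DR]. Put $H_{DR}=L/(2\max(\xi/\sigma))$. Their Theorems 1.1 and 1.2 state the following.

- Minimizers are vortexless for $h\le H_{DR}-C\log L$.
- If $[\sigma]_{C^{0,\beta}}\le L^k$, minimizers have vortices for $H_{DR}+C\log L\le h\le L^n$.

Their Theorem 1.3 states that a local minimizer with $|u|\to1$ uniformly exists for $h<\varepsilon^{-\beta}$, $\beta<1/2$. Their Theorem 1.4 gives uniqueness among local minimizers of small free energy, for $\beta<1$, provided the energy of $\rho$ is $o(\varepsilon^{-2})$.

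Other results concern special pinning terms: constant (see [SS]), slowly oscillating [ASS], radial steps [K], diluted periodic [DS], or oscillating faster than $\varepsilon$ [DRS]. In some of these cases finer expansions are known. The later three-dimensional works [DR2, R1, R2] impose Hölder or small-BMO conditions on the weight.

### New results

Write $d(y)=\operatorname{dist}(y,\partial\Omega)$. For $y\in\Omega$ with $d(y)\ge2\varepsilon$, define
$$\frac1{R(y)}=\min\Big\{\int_\Omega\frac{|\nabla f|^2}{\sigma}: f\in H^1_0(\Omega),\ f=1\text{ on }B(y,\varepsilon)\Big\},\qquad H_*=\min_{d(y)\ge2\varepsilon}\frac{\pi R(y)}{\xi(y)}.$$

**Theorem 1.** There are $\varepsilon_0,\kappa,C>0$, depending only on $\Omega$ and $b$, with the following property. For every $\varepsilon<\varepsilon_0$ and every measurable $a:\Omega\to[b,1]$ there is a number $H_{c_1}$ such that
$$|H_{c_1}-H_*|\le C$$
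and:

(a) If $h<H_{c_1}$, the minimizer is unique up to gauge, and $\|1-|u|\|_\infty\le\varepsilon^\kappa$.

(b) If $h>H_{c_1}$, no minimizer is vortexless.

(c) If $H_{c_1}<h\le\varepsilon^{-\kappa}$, every minimizer has positive degree on the boundary of some disc in $\Omega$, and hence has a zero. The set $\{|u|<1/2\}$ is covered by at most $C(1+h-H_{c_1})^2$ discs of radius $\varepsilon$.

This removes the regularity hypothesis and reduces the error from $O(\log L)$ to $O(1)$. It also gives a single threshold, with bounded vorticity near it. The next result recovers the estimate of [DR] and shows that $H_{DR}$ does not give the leading order in general.

**Corollary 2.** (a) One always has $H_{c_1}\ge H_{DR}-C\log L$. Moreover, for $0<\beta\le1$,
$$|H_{c_1}-H_{DR}|\le C_\beta\log(2+[\sigma]_{C^{0,\beta}}).$$

(b) Let $a(x)=a_0(x/\varepsilon^s)$, with $0<s<1$ and $a_0$ smooth and $\mathbb Z^2$-periodic. Let $\mathsf B$ be the homogenized matrix of $1/a_0$, and put $\bar a=(\det\mathsf B)^{-1/2}$. Let $\xi_0\in H_0^1$ solve $-\operatorname{div}(\mathsf B\nabla\xi_0)+\xi_0=1$. Then
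$$H_{c_1}=\frac{s\bar a+(1-s)\min a_0}{2\max\xi_0}\,L+O(1),\qquad H_{DR}=\frac{\min a_0}{2\max\xi_0}\,L+o(1).$$
Here $\bar a>\min a_0$ unless $a_0$ is constant.

Our last result concerns the Meissner state above $H_{c_1}$. Put $\alpha_b=\frac4\pi\arctan\sqrt b$.

**Theorem 3.** There is $\eta_0=\eta_0(\Omega,b)>0$ such that the following hold for small $\varepsilon$.

(a) For every $a$ and $h\le1/\varepsilon$ there is, up to gauge, at most one critical point with $|u|\ge1-\eta_0$. It is a local minimizer.

(b) Fix $\beta<\alpha_b$. For every $a$ and $h\le\varepsilon^{-\beta}$ this critical point exists, and $\|1-|u|\|_\infty\le\varepsilon^{c}$ with $c=c(b,\beta)>0$.

(c) The exponent $\alpha_b$ is optimal. There are a disc $\Omega$ and a fixed $a:\Omega\to\{b,1\}$ such that, for each $\beta\in(\alpha_b,1]$, all critical points with $\varepsilon^{-\beta}\le h\le\varepsilon^{-1}$ satisfy $\min|u|\le1-c_\beta$, where $c_\beta>0$.

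For $b>3-2\sqrt2$ we have $\alpha_b>1/2$, so (b) extends the existence range of [DR, Theorem 1.3]. For $b<3-2\sqrt2$, part (c) shows that their theorem needs an additional hypothesis. The discrepancy comes from the bound $\|\nabla\xi\|_\infty\le C$ in [DR, Proposition 2.8]. Its proof treats $A^0=-\sigma^{-1}\nabla^\perp\xi$ as divergence free, whereas in general only $\sigma A^0$ is. We do not use that bound.

**Method.** We use the decoupling of Lassoued and Mironescu [LM] and the comparison state $(\rho,hA^0)$ of [DR]. The main new step is Proposition 5, which yields a lower bound for the energy by duality. Its test function is assembled from truncated Green functions along the ball growth of Jerrard [J] and Sandier [Sa]. The two-scale vortex cost in Corollary 2(b) was found at leading order, without magnetic field, in [ABCDP]. The convexity argument in Theorem 3(a) goes back to Serfaty [Se].

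Throughout, $\varepsilon$ is small and $\nabla^\perp=(-\partial_2,\partial_1)$. Unless stated otherwise, constants and $o(1)$ terms depend only on $\Omega$ and $b$. Functions vanishing on $\partial\Omega$ are extended by zero.

## 2. Linear estimates

Define the quadratic forms
$$D(f)=\int\sigma^{-1}|\nabla f|^2,\qquad Q(f)=D(f)+\int f^2,$$
and use the same letters for the bilinear forms. Then $Q(\xi,f)=\int f$ for $f\in H^1_0$.

Functions with zero normal derivative satisfy the interpolation inequality [DS, Lemma 3.2]
$$\|\nabla v\|_\infty^2\le C\|v\|_\infty(\|\Delta v\|_\infty+\|v\|_\infty).\tag{2}$$
In particular $|\nabla\sigma|\le C/\varepsilon$.

For a measurable weight $\sigma'$ with values in $[b/4,1]$, let $\xi_{\sigma'}$ solve (1) with $\sigma'$ in place of $\sigma$. There is $\alpha\in(0,1)$ such that
$$0<\xi_{\sigma'}\le1\text{ in }\Omega,\qquad\|\xi_{\sigma'}\|_{C^{0,\alpha}(\mathbb R^2)}\le C,\qquad\int\xi_{\sigma'}\ge c.\tag{3}$$
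The first two bounds are the maximum principle and the De Giorgi–Nash estimate up to the boundary [GT, Chapter 8]. The third follows from $\int\xi=Q(\xi)=\max_f(2\int f-Q(f))$ and its analogue for $\sigma'$.

Suppose also that $|\nabla\sigma'|\le C/\varepsilon$. Let $B=B(x,\varepsilon)$, and let $v$ solve $-\operatorname{div}(\nabla v/\sigma')=F$ in $\Omega\cap B$ with $v=0$ on $\partial\Omega\cap B$. The rescaled $C^1$ estimate [GT, §8.11] gives
$$\varepsilon|\nabla v(x)|\le C\min\{\operatorname{osc}_Bv,\|\nabla v\|_{L^2(B)}\}+C\varepsilon^2\|F\|_\infty.\tag{4}$$
For such weights it follows that
$$\|\nabla\xi_{\sigma'}\|_\infty\le C\varepsilon^{\alpha-1},\qquad\varepsilon^2\int|\nabla\xi_{\sigma'}|^4\le C\varepsilon^{2\alpha}.\tag{5}$$

Let $\Gamma_y(x)=\Gamma_x(y)$ be the Dirichlet Green function of $-\operatorname{div}(\sigma^{-1}\nabla)$ in $\Omega$, and put $\gamma(y,r)=\max_{\partial B(y,r)}\Gamma_y$. Testing with truncations of $\Gamma_y$ gives
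$$\int_{\{s<\Gamma_y<t\}}\sigma^{-1}|\nabla\Gamma_y|^2=t-s\qquad(0\le s<t).\tag{6}$$
The following estimates are of classical type (cf. [LSW]). We decrease $\alpha$ if necessary.

**Lemma 4.** On each annulus $r\le|x-y|\le2r$, both the oscillation and the Dirichlet integral of $\Gamma_y$ are at most $C$. Moreover,
$$\gamma(y,r)-\gamma(y,r')\le C+C_1\log(r'/r)\qquad(r\le r'),\tag{7}$$
$$|\gamma(y,r)-\gamma(z,r)|\le C\qquad(|y-z|\le r),\tag{8}$$
$$\varepsilon|\nabla\Gamma_y(x)|\le C(\varepsilon/|x-y|)^\alpha\qquad(|x-y|\ge4\varepsilon),\tag{9}$$
$$\gamma(y,\varepsilon)-C\le R(y)\le\gamma(y,\varepsilon).\tag{10}$$

*Proof.* Let $x,x'$ lie in the annulus, with $\Gamma_y(x')<s<t<\Gamma_y(x)$. By the maximum principle, $x$ is joined to $y$ by a path in $\{\Gamma_y>t\}$. Likewise $x'$ is joined to $\mathbb R^2\setminus\Omega$, and hence to infinity, by a path in $\{\Gamma_y<s\}$.

These paths have diameter at least $r$ and distance at most $2r$. Loewner's estimate [H, Chapters 8–9] says that a Lipschitz function equal to $1$ and $0$ on two such continua has Dirichlet integral at least a universal $c>0$. With (6) this gives $c(t-s)^2\le t-s$, which bounds the oscillation. The Dirichlet bound now follows from (6), and (7) follows by iteration.

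For (8), take $x$ with $|x-y|=3r$. The oscillation bound gives $\gamma(y,r)=\Gamma_y(x)+O(1)$ and $\gamma(z,r)=\Gamma_z(x)+O(1)$. If $x\in\Omega$, it also gives $\Gamma_x(y)=\Gamma_x(z)+O(1)$. Otherwise $\Gamma_y(x)=\Gamma_z(x)=0$.

Estimate (9) follows from the De Giorgi–Nash estimate on $B(x,|x-y|/2)$ and (4).

Finally, by (6) the set $\{\Gamma_y\ge t\}$ has weighted capacity $1/t$. It contains $B(y,\varepsilon)$ when $t=\min_{\partial B(y,\varepsilon)}\Gamma_y$, and is contained in it when $t>\gamma(y,\varepsilon)$. This proves (10). ∎

Comparison with round annuli gives
$$\frac b{2\pi}\log\frac{d(y)}\varepsilon\le R(y)\le\frac L{2\pi}+C.$$
By (3), $H_*\le CL$. If $d(y)\le\sqrt\varepsilon$, then $R(y)/\xi(y)\ge c\varepsilon^{-\alpha/2}$. Otherwise $R(y)\ge cL$. Hence
$$cL\le H_*\le CL,\quad\text{and }\xi(y)\ge c,\ d(y)\ge c\text{ at every point attaining }H_*.\tag{11}$$

## 3. The dual test function

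**Proposition 5.** Fix $C_0>0$, on which constants may now depend. Let $\nu\in L^1(\Omega)$ vanish outside a union of $N$ open discs of radius $\varepsilon$, where $1\le N\le L^3$. Assume that $\|\nu\|_1\le C_0N$. Assume also that $\int_B\nu\in2\pi\mathbb Z$ for every closed disc $B\subset\Omega$ whose boundary avoids these discs. Put $m=\int\nu\xi$.

Then there is a Lipschitz function $\phi$, vanishing outside $\Omega$, with
$$\int\nu\phi-\frac12Q(\phi)-C_0\varepsilon^2\int|\nabla\phi|^4\ge\big(H_*-C\log(2N)\big)|m|+cm^2-o(1).$$

The loss is logarithmic in $N$, while the potential energy will supply a gain linear in $N$.

We recall the ball growth [J, Sa], [SS, Chapter 4]. Start with $k$ closed discs of total radius $r$. Whenever two meet, replace them by a disc that contains both and whose radius is the sum of their radii. Between mergers, dilate all discs about their centres at unit logarithmic rate.

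At time $t$ the discs are disjoint and have total radius $re^t$. Between its creation and its next merger, each disc sweeps an open annulus $\mathcal A=\{r'<|x-z|<r''\}$. Its modulus $\tau_{\mathcal A}=\log(r''/r')$ is the elapsed time. There are fewer than $2k$ annuli, and they are disjoint from each other and from the initial discs.

Let $\ell_{\mathcal A}$ equal $\log(r''/|x-z|)$ on $\mathcal A$, the constant $\tau_{\mathcal A}$ in its hole, and $0$ outside. Then $D(\ell_{\mathcal A})\le2\pi\tau_{\mathcal A}/b$.

*Proof.* Changing signs if necessary, assume $m\ge0$. Put $T=K\log(2N)$, where $K\ge3$ is a large constant to be fixed. The constants below do not depend on $K$, although the required smallness of $\varepsilon$ does. Note that $T=O(K\log L)$ and $e^{-T}\le N^{-3}$.

**Step 1: small scales.** Grow the $N$ discs until time $T$. Call a final disc $B$ *charged* if $B\subset\Omega$ and $d_B=\frac1{2\pi}\int_B\nu\neq0$. Let $M\le N$ be the number of charged discs.

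At the centre of each charged disc place $|d_B|$ particles of sign $\operatorname{sgn}d_B$. There are at most $CN$ particles. Denote their positions by $x_p$ and their signs by $s_p$, and put $\bar\nu=2\pi\sum_ps_p\delta_{x_p}$. For continuous $f$ vanishing outside $\Omega$, summing over the final discs gives
$$\Big|\int f\nu-\int f\,d\bar\nu\Big|\le C_0N\sup_{|x-x'|\le2N\varepsilon e^T}|f(x)-f(x')|.\tag{12}$$
For a disc not contained in $\Omega$, we used that $f$ vanishes somewhere in it. In particular $|m-\int\xi\,d\bar\nu|\le\varepsilon^{\alpha/2}$. If $M=0$, the choice $\phi=0$ therefore works. Assume $M\ge1$.

Follow each charged disc backwards in time, choosing at each merger a predecessor of nonzero charge. This gives $M$ chains of annuli, each of total modulus $T$. Put $\phi_1=b\sum\pm\ell_{\mathcal A}$, where the sum runs over these annuli and the sign is that of the enclosed charge. Then $\int\nu\phi_1\ge2\pi bMT\ge D(\phi_1)$, so
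$$\int\nu\phi_1-\tfrac12D(\phi_1)\ge\pi bMT.\tag{13}$$
Radii at time $t$ are at least $\varepsilon e^t$, and $|\phi_1|\le T$. Hence
$$\varepsilon^2\int|\nabla\phi_1|^4\le CM,\qquad\|\phi_1\|_2\le CTN\varepsilon e^T\le C/N.\tag{14}$$

**Step 2: large scales.** Start a new growth from the $M$ discs of radius $\varepsilon e^{2T/\alpha}$ concentric with the charged discs. These contain the charged discs. Stop at the time $S$ when the total radius is $e^{-T}$. Thus
$$0\le L-S\le CT,\qquad S\ge L/2.$$

Particles die according to two rules. At time $0$ and at each merger, living particles of opposite signs in the same disc die in pairs until only one sign remains. As soon as a disc is not contained in $\Omega$, all its particles die. Let $t_p\le S$ be the lifetime of $p$.

We record an annulus only while its disc is contained in $\Omega$. For a recorded annulus, let $2\pi d_{\mathcal A}$ be the $\bar\nu$-measure of its hole. The hole contains exactly $|d_{\mathcal A}|$ living particles while the annulus is swept. Let $\mathcal C_p$ be the chain of annuli swept around $p$ during its life. Their moduli add up to $t_p$.

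For each recorded $\mathcal A=\{r<|x-z|<r'\}$ we choose a function $v_{\mathcal A}$, equal to a constant $\lambda_{\mathcal A}$ in the hole and to $0$ outside $B(z,r')$. There are two candidates:
$$\frac b{2\pi}\ell_{\mathcal A}\qquad\text{and}\qquad\Big(\min\big\{\Gamma_z,\ \min_{\partial B(z,r)}\Gamma_z\big\}-\gamma(z,r')\Big)_+.$$
Take the one with the larger value in the hole. By (6) and Lemma 4,
$$D(v_{\mathcal A})\le\lambda_{\mathcal A},\qquad\lambda_{\mathcal A}\ge\max\Big\{\frac b{2\pi}\tau_{\mathcal A},\ \gamma(z,r)-\gamma(z,r')-C\Big\}.\tag{15}$$
We have $\varepsilon e^{2T/\alpha}\le r<r'\le e^{-T}$. Using (7), (9) and the Dirichlet bound on dyadic annuli, either candidate satisfies
$$\varepsilon\|\nabla v_{\mathcal A}\|_\infty\le Ce^{-2T},\qquad\varepsilon^2\int|\nabla v_{\mathcal A}|^4\le Ce^{-4T},\qquad\|v_{\mathcal A}\|_2\le Ce^{-T}.$$

Put $\phi_2=2\pi\sum d_{\mathcal A}v_{\mathcal A}$. There are fewer than $2M$ annuli, they are disjoint, and $|d_{\mathcal A}|\le CN$. Hence
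$$\varepsilon^2\int|\nabla\phi_2|^4\le CM,\qquad\|\phi_2\|_2\le C/N.\tag{16}$$
For $f=\phi_2$, the right side of (12) is at most $CN^3e^{-T}\le C$. Therefore
$$\int\nu\phi_2-\tfrac12D(\phi_2)\ge2\pi^2\sum_{\mathcal A}d_{\mathcal A}^2\lambda_{\mathcal A}-C=2\pi^2\sum_pE_p-C,\tag{17}$$
where
$$E_p=\sum_{\mathcal A\in\mathcal C_p}|d_{\mathcal A}|\lambda_{\mathcal A}\ge\frac b{2\pi}t_p.$$

**Step 3: surviving particles.** Let $p$ be alive at time $S$, and put $y=x_p$. Then $d(y)\ge2\varepsilon$. Call an annulus *light* if $|d_{\mathcal A}|\le2\pi C_1/b$, and *heavy* otherwise. Let $k_p$ be the number of light annuli in $\mathcal C_p$. Each light annulus belongs to boundedly many chains, so
$$\sum_pk_p\le CM.\tag{18}$$

The radial intervals of the light annuli of $\mathcal C_p$ are disjoint subintervals of $[\varepsilon,1]$. By (8) and (15), $\gamma(y,\cdot)$ drops by at most $\lambda_{\mathcal A}+C$ across each of them. Their complement consists of at most $k_p+1$ intervals, of total logarithmic length $L-S+\sum_{\rm heavy}\tau_{\mathcal A}$. On these we use (7). Since $\gamma(y,1)\le C$, we get
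$$\gamma(y,\varepsilon)\le\sum_{\rm light}\lambda_{\mathcal A}+C_1\sum_{\rm heavy}\tau_{\mathcal A}+Ck_p+CT\le E_p+Ck_p+CT.$$
The last step uses $C_1\tau_{\mathcal A}\le|d_{\mathcal A}|\lambda_{\mathcal A}$ for heavy annuli. By (10),
$$\pi E_p\ge H_*\xi(y)-Ck_p-CT.$$

We also have $\pi E_p\ge bL/4$. By (11), this is at least $H_*\xi(y)$ whenever $\xi(y)$ is below a fixed positive constant. Above that constant, $CT\le C_2T\xi(y)$. With $H'=H_*-C_2T\in[0,CL]$, we obtain in all cases
$$2\pi^2E_p\ge2\pi H's_p\xi(x_p)-Ck_p.\tag{19}$$

**Step 4: dead particles.** Discs at time $t$ have radius at most $e^{-T-S+t}$. By (3), a pair dying at time $t$, or a particle dying at the boundary at time $t$, contributes at most $CLe^{-\alpha(T+S-t)}$ to $H'\int\xi\,d\bar\nu$.

If $t\ge S/2$ and $K$ is large, this contribution is at most $\pi bL/4\le2\pi^2E_p$. The contributions with $t<S/2$ add up to at most $CNL\varepsilon^{\alpha/4}=o(1)$. Together with (17)–(19), this gives
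$$\int\nu\phi_2-\tfrac12D(\phi_2)\ge H'm-CM-o(1).\tag{20}$$

**Step 5: conclusion.** Put $\phi=\phi_1+\phi_2+t\xi$, with $t=m/Q(\xi)\le CN$. Since $\nabla\phi_1\cdot\nabla\phi_2=0$ almost everywhere,
$$Q(\phi)=D(\phi_1)+D(\phi_2)+\|\phi_1+\phi_2\|_2^2+2t\int(\phi_1+\phi_2)+t^2Q(\xi).$$
The third and fourth terms are bounded, by (14) and (16). These estimates and (5) also give $\varepsilon^2\int|\nabla\phi|^4\le CM+o(1)$. By (13) and (20), the left side of the asserted inequality is at least
$$(\pi bT-C)M+H'm+\frac{m^2}{2Q(\xi)}-o(1).$$
Fix $K$ so large that $\pi bT\ge C$. ∎

## 4. Critical points

By [LM] (see [DR, Lemma 2.1]), $GL(\rho u,A)$ differs by a constant from
$$\mathcal G(u,A)=\frac12\int\big(\sigma|\nabla_Au|^2+w^2\big)+P,\qquad w=h-\operatorname{curl}A,\quad P=\int\frac{\sigma^2(1-|u|^2)^2}{4\varepsilon^2}.$$
The field $A^0=-\sigma^{-1}\nabla^\perp\xi$ satisfies $\operatorname{curl}A^0=1-\xi$. Thus
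$$\min\mathcal G\le\mathcal G(1,hA^0)=\tfrac12h^2Q(\xi).\tag{21}$$

Write $j=\langle iu,\nabla_Au\rangle$. A critical point satisfies
$$-\nabla_A^2\psi=\varepsilon^{-2}\psi(a-|\psi|^2),\qquad\nabla^\perp w=\sigma j,$$
with $w=0$ and $\nabla_A\psi\cdot n=0$ on $\partial\Omega$. In the Coulomb gauge, $\psi\in W^{2,p}$ for all finite $p$. Testing
$$\tfrac12\operatorname{div}(\sigma\nabla|u|^2)=\sigma|\nabla_Au|^2-\varepsilon^{-2}\sigma^2|u|^2(1-|u|^2)$$
with $(|u|^2-1)_+$ gives $|u|\le1$.

Let $h\le1/\varepsilon$. Testing the first equation with $\psi$ gives $\|\nabla_A\psi\|_2\le C/\varepsilon$. The second equation then gives, in the Coulomb gauge,
$$\|A\|_\infty\le C\|\operatorname{curl}A\|_{H^1}\le C/\varepsilon.$$
Hence $|\Delta\psi|\le C\varepsilon^{-2}+C\varepsilon^{-1}|\nabla\psi|$, and (2) yields
$$|\nabla_Au|\le C/\varepsilon.\tag{22}$$

**Vortexless critical points.** For any $h$, we may choose the gauge so that $u>0$. Put $\sigma'=\psi^2\in[b/4,1]$ and $z=1-u$. The equations become
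$$w=h\xi_{\sigma'},\qquad\sigma'A=-\nabla^\perp w,\tag{23}$$
$$-\operatorname{div}(\sigma\nabla z)+\varepsilon^{-2}\sigma^2u(1+u)z=\sigma u|A|^2,\qquad\partial_nz=0.\tag{24}$$
Expanding the energy and testing the equation for $\psi$ with $\psi(|v|^2-1)$ gives
$$\begin{aligned}GL(\psi v,A+X)-GL(\psi,A)=\int\Big[&\frac{\sigma'}2|\nabla_Xv|^2+\frac{\sigma'^2(1-|v|^2)^2}{4\varepsilon^2}+\frac12(\operatorname{curl}X)^2\\&-\sigma'A\cdot\big(\langle iv,\nabla_Xv\rangle+X\big)\Big].\end{aligned}\tag{25}$$

## 5. Proof of Theorem 1

**Step 1: large fields.** Suppose a minimizer is vortexless, and let $y$ maximize $\xi_{\sigma'}$. In (25) take $X=0$ and $v=(x-y)/\max(|x-y|,\varepsilon)$, regarded as complex valued. Then $\operatorname{curl}\langle iv,\nabla v\rangle=2\varepsilon^{-2}\mathbf 1_{B(y,\varepsilon)}$. By minimality, (23) and (3),
$$0\le\pi L+C-2h\varepsilon^{-2}\int_{B(y,\varepsilon)}\xi_{\sigma'}\le\pi L+C-ch.$$
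So there is $\bar h=C_3L\ge2H_*$ such that no minimizer is vortexless for $h\ge\bar h$.

**Step 2: a dual inequality.** Consider a minimizer with $h\le1/\varepsilon$. Choose a maximal $\varepsilon$-separated subset of $\{|u|<1/2\}$, and let $N$ be its cardinality. The open discs of radius $\varepsilon$ around its points cover $\{|u|<1/2\}$. By (22) and (21),
$$cN\le P\le Ch^2.$$

Fix a smooth positive function $q$ on $[0,1]$ with $q(t)=1/t$ for $t\ge1/5$. Put
$$J=q(|u|^2)j,\qquad\nu=\operatorname{curl}(J+A),\qquad m=\int\nu\xi.$$
Where $|u|^2>1/5$, the field $J+A$ is locally the gradient of the phase of $u$. So $\nu$ vanishes outside the $N$ discs. For closed discs $B\subset\Omega$ whose boundary avoids them, $\int_B\nu=2\pi\deg(u,\partial B)$. Also $|\nu|\le C(|\nabla_Au|^2+|\operatorname{curl}A|)$, so
$$\|\nu\|_1\le CN+C\varepsilon\sqrt N\|\operatorname{curl}A\|_2\le CN.$$

For Lipschitz $f$ vanishing on $\partial\Omega$,
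$$\int\nu f-h\int f=-\int J\cdot\nabla^\perp f-\int wf.\tag{26}$$
Since $tq(t)^2\le1+C(1-t)$, Young's inequality gives
$$|J||\nabla f|\le\frac\sigma2|\nabla_Au|^2+\frac{|\nabla f|^2}{2\sigma}+\frac{\sigma^2(1-|u|^2)^2}{8\varepsilon^2}+C\varepsilon^2|\nabla f|^4.$$
Therefore
$$\mathcal G\ge\int\nu f-h\int f-\tfrac12Q(f)-C\varepsilon^2\int|\nabla f|^4+\tfrac12P.$$
Take $f=\phi-h\xi$. Then $-h\int f-\frac12Q(f)=\frac12h^2Q(\xi)-\frac12Q(\phi)$. By (21) and (5),
$$0\ge\mathcal G-\tfrac12h^2Q(\xi)\ge\int\nu\phi-\tfrac12Q(\phi)-C\varepsilon^2\!\int|\nabla\phi|^4-hm+cN-Ch^4\varepsilon^{2\alpha}.\tag{27}$$

**Step 3: lower bound.** Let $h\le\bar h$ and $N\ge1$. Then $N\le L^3$, so Proposition 5 and (27) give
$$c(m^2+N)\le hm-\big(H_*-C\log(2N)\big)|m|.$$
The $o(1)$ terms have been absorbed using $N\ge1$. For every $\eta>0$ we have $\log(2N)\le\eta\sqrt N+C_\eta$, and hence
$$|m|\log(2N)\le\eta(m^2+N)+C_\eta|m|.$$
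Taking $\eta$ small gives $c(m^2+N)\le hm-(H_*-C_4)|m|$. This forces $m>0$, and so
$$c(m^2+N)\le(h-H_*+C_4)\,m.$$
It follows that
$$h>H_*-C_4,\qquad m\ge c/L,\qquad N\le C(h-H_*+C_4)^2.\tag{28}$$

**Step 4: upper bound.** Let $h\le\bar h$, and let $y$ attain $H_*$. The field $-2\pi\sigma^{-1}\nabla^\perp\Gamma_y$ has curl $2\pi\delta_y$. It is therefore the gradient of a phase $\varphi$, defined modulo $2\pi$ on $\Omega\setminus\{y\}$. Let $\zeta\in[0,1]$ vanish on $B(y,\varepsilon)$, equal $1$ outside $B(y,2\varepsilon)$, and satisfy $|\nabla\zeta|\le C/\varepsilon$.

The supersolution $\tilde\Gamma=\min(\Gamma_y,\gamma(y,\varepsilon))$ equals $\Gamma_y$ outside $B(y,\varepsilon)$. So $-\operatorname{div}(\sigma^{-1}\nabla\tilde\Gamma)$ is a probability measure on $\overline B(y,\varepsilon)$, and $D(\tilde\Gamma,\xi)=\xi(y)+O(\varepsilon^\alpha)$. By (6), $D(\tilde\Gamma)=\gamma(y,\varepsilon)$. Using (10),
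$$\begin{aligned}\mathcal G(\zeta e^{i\varphi},hA^0)&\le\tfrac12D(2\pi\tilde\Gamma-h\xi)+\tfrac12h^2\int\xi^2+C\\&\le\tfrac12h^2Q(\xi)+2\pi\xi(y)(H_*-h)+C.\end{aligned}$$
A vortexless minimizer has $\nu=0$, so (27) with $\phi=0$ gives $\mathcal G\ge\frac12h^2Q(\xi)-o(1)$. By (11) and Step 1, no minimizer is vortexless for $h\ge H_*+C$.

**Step 5: a single threshold.** Let $V$ be the set of fields at which some minimizer is not vortexless, and put $H_{c_1}=\inf V$. Steps 3 and 4 give $|H_{c_1}-H_*|\le C$.

For a minimizer with $h\le\bar h$,
$$\int w=Q(w,\xi)=\int j\cdot\nabla^\perp\xi+\int w\xi.$$
Add this to (26) with $f=\xi$. Since $\|j-J\|_1\le C\|1-|u|^2\|_2\|\nabla_Au\|_2\le C\varepsilon h^2$, estimate (5) gives
$$\int\operatorname{curl}A=h\big(|\Omega|-Q(\xi)\big)+m+O(\varepsilon^\alpha L^2).$$

Now take minimizers at fields $h_1<h_2\le\bar h$. Adding their two minimality inequalities gives $\int\operatorname{curl}A_2\ge\int\operatorname{curl}A_1$. Thus
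$$m_2\ge m_1-|\Omega|(h_2-h_1)-C\varepsilon^\alpha L^2.$$
If $h_1\in V$, then by (28) we can choose the first minimizer with $m_1\ge c/L$. Hence every minimizer at $h_2\le h_1+c'/L$ has $m_2>0$ and is not vortexless. Iterating up to $\bar h$ and using Step 1 proves (b).

**Step 6: parts (a) and (c).** For $h<H_{c_1}$ all minimizers are vortexless. By (22), (23) and (5), $|A|\le Ch\varepsilon^{\alpha-1}$. The maximum principle in (24) gives $0\le1-|u|\le Ch^2\varepsilon^{2\alpha}$. Uniqueness follows from Theorem 3(a), proved independently below. This gives (a) with $\kappa=\alpha/4$.

The bound on $N$ in (c) follows from (28) if $h\le\bar h$, and from $N\le Ch^2$ otherwise. Merge the $N$ discs into disjoint discs of total radius $N\varepsilon$. Suppose that none of those contained in $\Omega$ has positive degree. Then, as in (12), $m\le CN(N\varepsilon)^\alpha$. Taking $\phi=0$ in (27) gives
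$$cN\le ChN(h^2\varepsilon)^\alpha+Ch^4\varepsilon^{2\alpha}.$$
This is impossible for $N\ge1$ and $h\le\varepsilon^{-\alpha/4}$. ∎

## 6. Proof of Corollary 2

The extrema defining $H_*$ and $H_{DR}$ are attained where $\xi\ge c$. We consider only such points $y$, and fix $r_0>0$ with $d(y)\ge3r_0$. By (7), $\gamma(y,r_0)\le C$.

**(a)** Put $r=L^{-1/\alpha}$, and let $y'$ minimize $\sigma$ on $\overline B(y,r)$. A logarithmic test function gives $R(y)\ge\frac{\sigma(y')}{2\pi}\log(r/\varepsilon)$. Also $\xi(y)=\xi(y')+O(1/L)$. Hence $H_*\ge H_{DR}-C\log L$.

Next, Lemma 4 gives
$$\int_{r<|x-y|<2r}|\nabla\Gamma_y|\le Cr.\tag{29}$$
For $\mathcal A=\{r<|x-y|<r'\}$ with $r'\le r_0$, we have $\log(r'/r)=\int\sigma^{-1}\nabla\ell_{\mathcal A}\cdot\nabla\Gamma_y$. The unweighted integral $\int\nabla\ell_{\mathcal A}\cdot\nabla\Gamma_y$ is $2\pi$ times the difference of the means of $\Gamma_y$ on the two circles. Replacing $\sigma$ by $\sigma(y)$ and using (29), we get
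$$\gamma(y,r)-\gamma(y,r')=\frac{\sigma(y)}{2\pi}\log\frac{r'}r+O\Big(1+\sum_{k\ge0:\ 2^{-k}r'\ge r}\operatorname{osc}_{B(y,2^{-k}r')}\sigma\Big).\tag{30}$$
Take $r=\varepsilon$ and $r'=r_0$. With $\Lambda=[\sigma]_{C^{0,\beta}}$, the sum is at most $\sum_k\min(1,C\Lambda2^{-k\beta})\le C_\beta\log(2+\Lambda)$. Now (10) and Theorem 1 give (a).

**(b)** Put $\delta=\varepsilon^s$, and let constants depend also on $a_0$ and $s$. The function $g=\rho-\sqrt a$ satisfies
$$-\varepsilon^2\Delta g+\rho(\rho+\sqrt a)g=O(\varepsilon^2/\delta^2),\qquad\partial_ng=O(1/\delta).$$
The barriers $\pm C\frac\varepsilon\delta\big(C'+(1-d(x)/\varepsilon)_+^3\big)$ give $|\sigma-a|\le C\varepsilon/\delta$. By (30),
$$\gamma(y,\varepsilon)-\gamma(y,\delta)=\frac{a(y)}{2\pi}\log\frac\delta\varepsilon+O(1).\tag{31}$$

Let $\chi_k,F_k$ be the smooth periodic correctors and flux correctors, so that
$$a_0^{-1}(e_k+\nabla\chi_k)=\mathsf Be_k+\nabla^\perp F_k.$$
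Choose $U\in C_c^\infty(B(y,2r_0))$ with the following properties:

- $U=\frac{\bar a}{2\pi}\log\frac1\delta$ on $B(y,\delta/2)$.
- For $\delta\le|x-y|\le r_0$, $U$ equals the fundamental solution $-\frac{\bar a}{2\pi}\log|\mathsf B^{-1/2}(x-y)|$.
- $|\nabla^iU|\le C|x-y|^{-i}$ for $i=1,2$.

Put $W=U+\delta\sum_k\chi_k(x/\delta)\partial_kU$. Its gradient vanishes on $B(y,\delta/2)$, and elsewhere
$$\sigma^{-1}\nabla W=\mathsf B\nabla U+\nabla^\perp\Big(\delta\sum_kF_k(x/\delta)\partial_kU\Big)+O\Big(\frac\delta{|x-y|^2}+\frac{\varepsilon/\delta}{|x-y|}\Big).$$
Integrate against $\nabla\Gamma_y$. The left side gives $W(y)$, the rotated gradient gives zero, and the error gives $O(1)$ by (29).

The function $-\operatorname{div}(\mathsf B\nabla U)$ has two parts. One is supported in $\delta/2\le|x-y|\le\delta$, with integral $1$ and bounded $L^1$ norm. The other is bounded and supported in $|x-y|\ge r_0$. By Lemma 4, the term $\mathsf B\nabla U$ therefore gives $\gamma(y,\delta)+O(1)$. Thus $\gamma(y,\delta)=\frac{\bar a}{2\pi}\log\frac1\delta+O(1)$. With (31) and (10),
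$$R(y)=\frac L{2\pi}\big(s\bar a+(1-s)a(y)\big)+O(1).$$

The energy estimate gives $\|\xi-\xi_a\|_{H^1}\le C\varepsilon/\delta$. The classical homogenization estimate gives $\|\xi_a-\xi_0\|_2\le C\delta^{1/2}$ [JKO, §1.4]. Interpolating with (3), we get $\|\xi-\xi_0\|_\infty\le\varepsilon^c$. Since the minimum points of $a$ are $2\delta$-dense, both formulas follow.

Finally, $\mathsf B\le\langle1/a_0\rangle I$, where the brackets denote the mean. So $\bar a\ge\langle1/a_0\rangle^{-1}>\min a_0$ when $a_0$ is not constant. ∎

## 7. Proof of Theorem 3

### (a) Uniqueness and local minimality

Let $|u|\ge1-\eta_0\ge3/4$, and use the gauge of (23). By (22) and (24), $|\Delta z|\le C\varepsilon^{-2}$. So (2) gives $|\nabla z|\le C\sqrt{\eta_0}/\varepsilon$. Testing (24) with a cutoff at scale $\varepsilon$ gives $\int_{\Omega\cap B(x,\varepsilon)}|A|^2\le C\sqrt{\eta_0}$. Applying (4) to $w$, we obtain
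$$\varepsilon\|A\|_\infty\le C\eta_0^{1/4}+C\varepsilon.$$
Choose $\eta_0$ so that $\varepsilon^2|A|^2\le b/100$.

The Hessian of $(u,A)\mapsto\sigma u^2|A|^2+\sigma^2(1-u^2)^2/(2\varepsilon^2)$ in the direction $(s,X)$ is
$$2\sigma|uX+2sA|^2+2\sigma s^2\big(\varepsilon^{-2}\sigma(3u^2-1)-3|A|^2\big).$$
It is positive definite on the convex set $\{u\ge3/4,\ \varepsilon^2|A|^2\le b/100\}$. The other terms of $\mathcal G$ are convex. So $\mathcal G$ would be strictly convex on the segment joining two distinct such critical points, which is impossible.

Every configuration near $(\psi,A)$ is gauge equivalent to a nearby one of the form $(\psi(1+s+i\vartheta),A+X)$, with $\operatorname{div}X=0$, $X\cdot n=0$ and $\int\vartheta=0$. By (23), $\sigma'A$ is orthogonal to gradients. So (25) equals
$$\int\Big[\frac{\sigma'}2\big(|\nabla s|^2+|\nabla\vartheta-X|^2\big)+\frac{\sigma'^2s^2}{\varepsilon^2}+\frac12(\operatorname{curl}X)^2-2\sigma'sA\cdot(\nabla\vartheta-X)\Big]$$
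up to $O_\varepsilon(\|(s,\vartheta,X)\|_{H^1}^3)$. The last term is absorbed by the others, thanks to the bound on $A$. Since $\nabla\vartheta$ and $X$ are orthogonal in $L^2$, the quadratic form is coercive in $H^1$. This proves local minimality.

### (b) Existence

Fix $\beta'\in(\max(\beta,0),\alpha_b)$. Choose $0<\eta\le\eta_0$ so that $b'=b(1-\eta)^2$ satisfies $\alpha_{b'}>\beta'$. Piccinini and Spagnolo [PS] proved that, for scalar measurable $\sigma'\in[b',1]$, solutions of $\operatorname{div}(\nabla v/\sigma')=0$ satisfy
$$\operatorname{osc}_{B_{tr}}v\le Ct^{\alpha_{b'}}\operatorname{osc}_{B_r}v\qquad(0<t<1).$$
A bounded right-hand side adds $Cr^2$, and iteration gives an interior $C^{0,\beta'}$ estimate. Conformal straightening of the boundary and odd reflection keep the coefficient scalar, with the same bounds. Hence (3) and (5) hold for these weights with $\beta'$ in place of $\alpha$.

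The set $\mathcal K=\{u:1-\eta\le u\le1,\ |\nabla u|\le1/\varepsilon\}$ is convex and compact in $C(\overline\Omega)$. Given $u\in\mathcal K$, define $A$ by (23) with $\sigma'=\sigma u^2$. Then $\varepsilon|A|\le C\varepsilon^{\beta'-\beta}$. Solve (24) as a linear equation for $z$. The maximum principle and (2) give
$$z\ge0,\qquad\|z\|_\infty+\varepsilon\|\nabla z\|_\infty\le C\varepsilon^{2(\beta'-\beta)}.$$
Thus $u\mapsto1-z$ maps $\mathcal K$ into itself. It is continuous by the $H^1$ stability of the two linear problems and the compactness of $\mathcal K$. Schauder's theorem gives a fixed point, which is the required critical point.

### (c) Optimality

Let $\Omega$ be the unit disc centred at $(-1/2,0)$. Following the extremal example of [PS], put $a=b$ on $\{|x_2|<|x_1|\}$ and $a=1$ elsewhere. Use polar coordinates $(r,\theta)$ and discs $B_r$ centred at $0$.

Let $\mu_k^2$, with $\mu_k>0$, be the nonzero eigenvalues of $-(a^{-1}e')'=\mu_k^2a^{-1}e$ on the circle. Choose $\alpha_b<\mu'<\mu<\beta$, with $\mu$ different from every $\mu_k$. Put
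$$E(v,r)=r^{-2\mu}\int_{B_r}a^{-1}|\nabla v|^2.$$

**The function $\xi_a$ is singular at $0$.** On the cap $\Omega\cap\{x_1>0\}$ put $\zeta(x)=\xi_a(-x_1,x_2)-\xi_a(x)$. It solves $-\operatorname{div}(a^{-1}\nabla\zeta)+\zeta=0$, vanishes on $\{x_1=0\}$, and is positive on the arc. So it is positive in the cap. Define
$$e(\theta)=\begin{cases}\cos(\alpha_b\theta),&|\theta|\le\pi/4,\\ b^{-1/2}\sin\big(\alpha_b(\pi/2-|\theta|)\big),&\pi/4\le|\theta|\le\pi/2.\end{cases}$$
Both $e$ and $a^{-1}e'$ are continuous, because $\tan(\pi\alpha_b/4)=\sqrt b$. For small $r$,
$$\operatorname{div}\big(a^{-1}\nabla(r^{\mu'}e)\big)=a^{-1}(\mu'^2-\alpha_b^2)r^{\mu'-2}e\ge r^{\mu'}e.$$
Comparison on a small half-disc, with Hopf's lemma at the ends of its arc, gives $\zeta\ge cr^{\mu'}e$. By Poincaré's inequality,
$$E(\xi_a,r)\ge cr^{2(\mu'-\mu)}\to\infty\qquad(r\to0).\tag{32}$$

**The singularity persists down to scale $\varepsilon$.** Suppose (c) fails. Then there are critical points with $\varepsilon_n\to0$, $\varepsilon_n^{-\beta}\le h_n\le\varepsilon_n^{-1}$, and $|u_n|\to1$ uniformly. Put
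$$\sigma_n=|\psi_n|^2,\qquad\xi_n=\xi_{\sigma_n},\qquad E_n(r)=r^{-2\mu}\int_{B_r}\sigma_n^{-1}|\nabla\xi_n|^2.$$
Where $a$ is constant, $\varepsilon^2\Delta(\rho-\sqrt a)=\rho(\rho+\sqrt a)(\rho-\sqrt a)$. By comparison, $|\rho-\sqrt a|\le Ce^{-ct}$ at distance $t\varepsilon$ from the diagonals and from $\partial\Omega$. Hence $\sigma_n\to a$ almost everywhere, and $\xi_n\to\xi_a$ in $H^1$. Also $\sigma_n(r_n\,\cdot)\to a$ almost everywhere whenever $\varepsilon_n\ll r_n\ll1$.

We claim that there is $K$ such that, for $n\ge K$ and $K\varepsilon_n\le r\le1/K$,
$$E_n(r)\ge\max\{1,E_n(2r)\}\quad\Longrightarrow\quad E_n(r/2)\ge E_n(r).\tag{33}$$
Otherwise (33) fails along a subsequence, at radii $\varepsilon_n\ll r_n\ll1$. For suitable constants $c_n$, the functions
$$v_n(x)=\frac{\xi_n(r_nx)-c_n}{r_n^{\mu}E_n(r_n)^{1/2}}$$
are bounded in $H^1(B_2)$. They solve equations with coefficients $1/\sigma_n(r_n\cdot)$ and right-hand sides $O(r_n^{2-\mu})$. Since the coefficients converge almost everywhere, a subsequence converges weakly in $H^1(B_2)$ and strongly in $H^1_{\rm loc}$. The limit $v$ solves $\operatorname{div}(a^{-1}\nabla v)=0$, and
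$$E(v,1)=1\ge\max\{E(v,2),E(v,1/2)\}.$$
Separation of variables gives $E(v,r)=\sum_kp_kr^{2(\mu_k-\mu)}$ with $p_k\ge0$. This is strictly convex in $\log r$, a contradiction. So (33) holds.

By (32) there is a fixed $r_1\le1/K$ with $E(\xi_a,r_1)>\max\{1,E(\xi_a,2r_1)\}$. The same inequality holds for $E_n$ when $n$ is large. Iterating (33) gives $E_n(r)\ge1$ for some $r\le K\varepsilon_n$. But (22) and (23) give $|\nabla\xi_n|\le C/(\varepsilon_nh_n)$, so
$$1\le E_n(r)\le C\varepsilon_n^{-2\mu}h_n^{-2}\le C\varepsilon_n^{2(\beta-\mu)}\to0.$$
This contradiction completes the proof. ∎
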